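\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Centre points, polynomial contractibility\\ and the strong Novikov conjecture}
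\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study convolution on polynomially contractible groups of finite rational cohomological dimension by means of centre points of probability measures. For all these groups we prove a local Kunze--Stein inequality and a doubling inequality for norms of convolution operators. The latter implies the strong Novikov conjecture whenever balls can be halved with subexponentially many colours at infinitely many scales.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group with a left-invariant word metric, and let $B(r)$ be the closed ball of radius $r$ around the neutral element $e$. Our main result involves three notions.

The group $G$ is \emph{polynomially contractible} if it is of type $F_\infty$ and its Dehn functions in all dimensions are polynomially bounded. It satisfies the \emph{strong Novikov conjecture} if the assembly map $RK_*(BG)\to K_*(C^*_rG)$ is rationally injective. Finally, we say that $G$ has the \emph{halving property} if there is an integer $C\ge2$ such that for every $\varepsilon>0$ there are arbitrarily large $R\in\IN$ for which the following holds:
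\begin{quote}
  The ball $B(2CR)$ can be coloured with at most $\exp(\varepsilon R)$ colours so that every monochromatic $2R$-connected subset lies in a ball of radius $(C-1)R$.
\end{quote}

\begin{mainthm*}[Theorem~\ref{thm:novikov}]
  Let $G$ be a polynomially contractible group of finite rational cohomological dimension. If $G$ has the halving property, then $G$ satisfies the strong Novikov conjecture.
\end{mainthm*}

Neither rapid decay nor a curvature condition is assumed. Finite Assouad--Nagata dimension implies the halving property. The halving property, however, concerns only one ball at a time, only a sequence of scales, and it allows an unbounded number of colours.

The proof rests on an inequality that needs no covering hypothesis. We call $f\colon G\to[0,\infty)$ a \emph{kernel} if it has finite support and $f(g^{-1})=f(g)$ for all $g$. We write $\lambda_r(f)$ for the largest eigenvalue of the matrix $(f(x^{-1}y))_{x,y\in B(r)}$.

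\begin{thm*}[Theorem~\ref{thm:doubling}]
  Let $G$ be a polynomially contractible group of finite rational cohomological dimension. There is $K>0$ such that for all integers $N\ge2$, $r\ge1$ and all kernels $f$ with $\|f\|_2\le1$ and $\lambda_r(f)>0$ we have
  \[
    \log\lambda_r(f)\le(2N)^{N^2}\cdot\log\frac{\lambda_{2r}(f)}{\lambda_r(f)}
    +K\cdot\Bigl(\frac rN+\log(Nr)\Bigr).
  \]
\end{thm*}

So if a kernel violates rapid decay by an exponential factor on some ball, then its norm grows by a further exponential factor when the radius is doubled.

\paragraph{Relation to weighted $\ell^p$-completions}
Connes and Moscovici~\cite{cm} proved the strong Novikov conjecture for groups with polynomially bounded cohomology and the rapid decay property. Polynomially contractible groups have the first property~\cite{jr}, and one would like to dispense with the second.

Engel~\cite{engel} did so after replacing $C^*_rG$ by the closure $B^p_rG$ of $\IC G$ in the operators on $\ell^p(G)$, where $p=(d+2)/(d+1)$ and $d$ bounds the homological degree. Engel and L\"oh~\cite{el} tried to reach $p=2$ by measuring chains in polynomially weighted $\ell^p$-norms. They found that diffusion makes homology classes vanish in these norms, already for free groups.

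We keep the weighted $\ell^1$-norms on chains and improve the convolution estimates instead. Without the halving property this gives the following.

\begin{thm*}[Theorem~\ref{thm:ks}, Corollary~\ref{cor:banach}]
  Let $G$ be polynomially contractible with $\cd_\IQ G\le d$, where $d\ge1$. There is a polynomial $P$ such that
  \[ \|f*\xi\|_2\le P(r)\cdot\|f\|_{2d/(2d-1)}\cdot\|\xi\|_2 \]
  for all $f,\xi$ supported in $B(r)$. The assembly map $RK_*(BG)\to K_*(B^p_rG)$ is rationally injective for $1\le p\le 2d(d+1)/(2d^2-d+1)$.
\end{thm*}

\paragraph{Questions}
These results fall short of the strong Novikov conjecture for all polynomially contractible groups. Nor do we exhibit a specific group for which the Main Theorem decides a previously open case. The following points remain unresolved here.
\begin{itemize}
\item Can the halving property be omitted? By Proposition~\ref{prop:cm} it would suffice to establish condition~(D) of Section~\ref{sec:novikov} without it.
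\item Does every polynomially contractible group of finite rational cohomological dimension have rapid decay?
\item Does the strong Novikov conjecture hold for polynomially contractible groups of infinite dimension?
\end{itemize}

\paragraph{Related work}
\begin{itemize}
\item The closest result is due to Ma, Tiwari and Yu~\cite{mty}. They prove subexponential decay and the Baum--Connes conjecture for groups acting geometrically on CAT(0)-spaces of finite asymptotic Assouad--Nagata dimension. The idea of labelling a path equivariantly by a group element, and of gaining one factor of the operator norm once the label is known, appears in their work. Lemma~\ref{lem:gain} is an entropy counterpart of their Lemma~2.2. Their labels are iterated midpoints, whereas ours come from homological algebra.
\item The existence of a point lying in a definite fraction of all simplices is due to B\'ar\'any~\cite{barany} in Euclidean space and to Gromov~\cite{gromov} in the topological setting; see also Karasev~\cite{karasev}. Lemma~\ref{lem:centre} is proved by Gromov's filling argument.
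\item Localising operator norms by means of covers goes back to Chen, Tessera, Wang and Yu~\cite{ctwy}. Covers of bounded multiplicity at all scales lead to the Novikov conjecture by a different route~\cite{yu}.
\item For arbitrary finitely generated groups, a counterexample to the strong Novikov conjecture in the above form has recently been given~\cite{oai}.
\end{itemize}

\paragraph{Overview of this article}
Centre points are constructed in Section~\ref{sec:centres}. The Kunze--Stein inequality is the subject of Section~\ref{sec:ks} and the doubling inequality that of Section~\ref{sec:doubling}. The Main Theorem is derived in Section~\ref{sec:novikov}.

\section{Hulls and centre points}\label{sec:centres}

In Sections~\ref{sec:centres}--\ref{sec:doubling} we fix a polynomially contractible group $G$ and an integer $d\ge1$ with $\cd_\IQ G\le d$. The letters $K,K_1,K_2,\dots$ denote constants that depend only on these data and on the choices made in Section~\ref{subsec:hulls}.

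\subsection{Definition and basic properties}\label{subsec:hulls}

We use the higher Dehn functions of Ji and Ramsey~\cite{jr}. Thus $G$ acts freely on a contractible polyhedral complex $X$ with finitely many orbits of cells in each dimension. For each $k\ge1$, every integral $k$-cycle in $X$ has a filling whose $\ell^1$-norm is polynomially bounded in that of the cycle. Let $C_*$ be the rational cellular chain complex of $X$ and let $o$ be a vertex. We equip the modules $\IQ[G^{k+1}]$ with the diagonal action and the simplicial boundary operator.

\begin{prop}\label{prop:chainmap}
  There are an equivariant chain map $\varphi_k\colon\IQ[G^{k+1}]\to C_k$ and a polynomial $V_0$ such that
  \begin{enumerate}
  \item $\varphi_0(g)=g\cdot o$ for all $g\in G$, and $\varphi_k=0$ for $k>d$;
  \item $\|\varphi_k(x)\|_1\le V_0(\diam x)$ and $|\supp\varphi_k(x)|\le V_0(\diam x)$ for all $k$ and all $x\in G^{k+1}$.
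  \end{enumerate}
\end{prop}

\begin{proof}
  We first construct an integral equivariant chain map $\psi$ in degrees at most $d$. Put $\psi_0(g)=g\cdot o$ and let $\psi_1(e,g)$ be a shortest edge path from $o$ to $g\cdot o$. For $k\ge2$ let $\psi_k(e,g_1,\dots,g_k)$ be a minimal filling of the cycle $\psi_{k-1}\partial(e,g_1,\dots,g_k)$. By induction, $\|\psi_k(x)\|_1$ is polynomially bounded in $\diam x$. As the coefficients are integers, so is the size of the support.

  Since $\cd_\IQ G\le d$, the $\IQ G$-module $\partial C_d$ is projective. Hence $\partial\colon C_d\to\partial C_d$ has a $\IQ G$-linear section $s$. Put $\varphi_k=\psi_k$ for $k<d$, and $\varphi_d=s\partial\psi_d$. Then
  \[ \partial\varphi_d=\partial\psi_d=\varphi_{d-1}\partial
     \quad\text{and}\quad
     \varphi_d\partial=s\psi_{d-1}\partial\partial=0, \]
  so extending by zero gives a chain map. The endomorphism $s\partial$ of $C_d$ is a finite matrix over $\IQ G$. It therefore increases norms and supports by at most a constant factor.
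\end{proof}

We choose an equivariant map $\pi$ from the set of cells of $X$ to $G$.

\begin{defn}[hull]
  The \emph{hull} of a finite set $A\subset G$ is
  \[ \hull A:=\bigcup_{k=0}^d\ \bigcup_{x\in A^{k+1}}\pi\bigl(\supp\varphi_k(x)\bigr). \]
\end{defn}

Hulls are monotone in $A$, and $\hull(gA)=g\hull A$. There is an increasing polynomial $V$ with
\begin{equation}\label{eq:hull}
  |\hull A|\le|A|^{d+1}\cdot V(\diam A).
\end{equation}

\subsection{Existence of centre points}

\begin{lem}[centre points]\label{lem:centre}
  There is $\gamma>0$ such that every finitely supported probability measure $\mu$ on $G$ admits a point $w\in\hull(\supp\mu)$ with the following properties.
  \begin{enumerate}
  \item We have $\mu^{\otimes(d+1)}\bigl\{x \bigm| w\in\hull\{x_0,\dots,x_d\}\bigr\}\ge\gamma$.
  \item For every $z\in G$ we have $\mu^{\otimes d}\bigl\{x \bigm| w\in\hull\{z,x_1,\dots,x_d\}\bigr\}\ge\gamma$.
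  \end{enumerate}
\end{lem}

\begin{proof}
  For a $k$-cell $\sigma$, let $c_\sigma(x)$ be the coefficient of $\sigma$ in $\varphi_k(x)$. Since $\varphi$ is a chain map,
  \[ \delta c_\sigma=\sum_\tau[\tau:\sigma]\,c_\tau, \]
  where $[\tau:\sigma]$ are the incidence numbers. In particular, $c_\sigma$ is a cocycle if $k=d$. Let $\Delta$ bound the number of $\tau$ with $[\tau:\sigma]\ne0$, for all $\sigma$ of dimension at most $d$.

  Put $F:=\supp\mu$. For a cochain $u\colon F^{k+1}\to\IQ$ let $|u|:=\mu^{\otimes(k+1)}\{u\ne0\}$. If $k\ge1$ and $u$ is a cocycle, then $u(v,-)$ is a primitive of $u$ for every $v\in F$, and the $\mu$-average of $|u(v,-)|$ is $|u|$. So $u$ has a primitive $b$ with $|b|\le|u|$.

  We claim that $|c_\sigma|\ge\gamma_0:=(1+\Delta)^{-d}$ for some $\sigma$. Assume the contrary. By descending induction on $k=\dim\sigma\le d$ we define cochains on $F$ by
  \[ u_\sigma:=c_\sigma-\sum_\tau[\tau:\sigma]\,b_\tau. \]
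  Here $b_\tau:=0$ if $\dim\tau=d+1$. Otherwise $b_\tau$ is a primitive of $u_\tau$ with $|b_\tau|\le|u_\tau|$. The induction can be continued because
  \[ \delta u_\sigma=\sum_\tau[\tau:\sigma](c_\tau-u_\tau)
     =\sum_{\tau,\upsilon}[\upsilon:\tau][\tau:\sigma]\,b_\upsilon=0 \]
  for $k<d$. It yields $|u_\sigma|<\gamma_0(1+\Delta)^{d-k}$, and only finitely many of these cochains are non-zero.

  For a vertex $\sigma$, the cocycle $u_\sigma$ is a constant function with $|u_\sigma|<1$, so it vanishes. Now sum over all vertices. We have $\sum_\sigma c_\sigma=1$, and $\sum_\sigma[\tau:\sigma]=0$ for each edge $\tau$. This gives $0=1$ and proves the claim.

  Let $\sigma$ be as in the claim, and put $w:=\pi(\sigma)$ and $\gamma:=\gamma_0/(d+1)$. The first property is clear, and so is the second if $\dim\sigma<d$. If $\dim\sigma=d$, the second follows from the cocycle identity
  \[ c_\sigma(x_0,\dots,x_d)=\sum_{i=0}^d(-1)^i\,c_\sigma(z,x_0,\dots,\widehat x_i,\dots,x_d).\qedhere \]
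\end{proof}

\begin{cor}\label{cor:independent}
  Let $y_1,\dots,y_N$ be independent random elements of a finite set $W\subset G$, with possibly different laws. Then there is $w\in\hull W$ with
  \[ \IP\bigl(w\notin\hull\{y_1,\dots,y_N\}\bigr)\le K_1/N. \]
\end{cor}

\begin{proof}
  Put $K_1:=4(d+1)^2/\gamma^2$. We may assume that $N\ge K_1$. Let $w$ be a centre point of the average of the $N$ laws. Let $Z$ be $N^{-(d+1)}$ times the number of tuples $(i_0,\dots,i_d)$ of distinct indices with $w\in\hull\{y_{i_0},\dots,y_{i_d}\}$.

  Tuples with a repeated index form a fraction of at most $(d+1)^2/N$ of all tuples. Hence $\IE Z\ge\gamma-(d+1)^2/N\ge\gamma/2$. Disjoint tuples give independent events, so the variance of $Z$ is at most $(d+1)^2/N$. Chebyshev's inequality gives $\IP(Z=0)\le K_1/N$.
\end{proof}

\section{A local Kunze--Stein inequality}\label{sec:ks}

\begin{thm}\label{thm:ks}
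  There is a polynomial $P$ such that for all $r\in\IN$ and all $f,\xi\in\IC G$ supported in $B(r)$ we have
  \[ \|f*\xi\|_2\le P(r)\cdot\|f\|_{2d/(2d-1)}\cdot\|\xi\|_2. \]
\end{thm}

\begin{proof}
  We begin with subsets $A,A'\subset B(2r)$. For $w\in G$ let $\alpha(w)$ be the number of $x\in A^d$ with $w\in\hull\{e,x_1,\dots,x_d\}$, and define $\alpha'$ in the same way for $A'$. With $v:=(d+1)^{d+1}V(4r)$, Estimate~\eqref{eq:hull} gives
  \[ \sum_w\alpha(w)\le v|A|^d\quad\text{and}\quad\sum_w\alpha'(w)\le v|A'|^d. \]

  If $gA\cap A'\ne\emptyset$, let $w_g$ be a centre point of the uniform measure on this set. The second part of Lemma~\ref{lem:centre}, applied to $z=g$ and to $z=e$, shows that
  \[ \gamma|gA\cap A'|^d\le\alpha(g^{-1}w_g)
     \quad\text{and}\quad
     \gamma|gA\cap A'|^d\le\alpha'(w_g). \]
  The pair $(g^{-1}w_g,w_g)$ determines $g$. Therefore
  \begin{equation}\label{eq:sets}
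    \sum_{g\in G}|gA\cap A'|^{2d}\le(v/\gamma)^2\cdot|A|^d\cdot|A'|^d.
  \end{equation}

  Now let $\xi\ge0$ be supported in $B(2r)$, with values $\xi_1\ge\xi_2\ge\cdots$. Then $\xi=\int_0^\infty1_{\{\xi>t\}}\,dt$, and
  \[ \int_0^\infty|\{\xi>t\}|^{1/2}\,dt
     =\sum_j\xi_j\bigl(\sqrt j-\sqrt{j-1}\bigr)
     \le\bigl(1+\log|B(2r)|\bigr)^{1/2}\|\xi\|_2. \]
  So \eqref{eq:sets} and Minkowski's inequality imply, for all $\xi,\eta$ supported in $B(2r)$, that
  \[ \Bigl(\sum_g|\langle g\xi,\eta\rangle|^{2d}\Bigr)^{1/(2d)}
     \le(v/\gamma)^{1/d}\bigl(1+\log|B(2r)|\bigr)\,\|\xi\|_2\,\|\eta\|_2. \]
  The logarithm grows at most linearly in $r$. We conclude by applying H\"older's inequality to $\langle f*\xi,\eta\rangle=\sum_gf(g)\langle g\xi,\eta\rangle$.
\end{proof}

\begin{rem}
  Finite dimension alone does not suffice. In the two-dimensional group $\langle a,t\mid tat^{-1}=a^2\rangle$ the set $A=\{a^j\mid0\le j<2^n\}$ has diameter $O(n)$. For $A'=A$ the left-hand side of \eqref{eq:sets} has order $|A|^{2d+1}$.
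\end{rem}

\begin{cor}\label{cor:banach}
  The assembly map $RK_*(BG)\to K_*(B^p_rG)$ is rationally injective for $1\le p\le2d(d+1)/(2d^2-d+1)$.
\end{cor}

\begin{proof}
  Write $\|f\|_{p,m}$ for the $\ell^p$-norm of $g\mapsto(1+|g|)^mf(g)$. Engel~\cite{engel} constructs a dense subalgebra of $B^p_rG$ that is closed under holomorphic functional calculus and on which all these norms are continuous. His proof of rational injectivity uses the restriction on $p$ only to show that the character into weighted $\ell^1$-chains is continuous. It therefore suffices to find, for $1\le k\le d$ and $n\in\IN$, numbers $m$ and $M$ with
  \begin{equation}\label{eq:character}
    \sum_{g_0\cdots g_k=e}\bigl(1+\max_i|g_i|\bigr)^n\prod_{i=0}^k|f_i(g_i)|
    \le M\prod_{i=0}^k\|f_i\|_{p,m}.
  \end{equation}

  Suppose that all $f_i$ are supported in $B(r)$. Applying Theorem~\ref{thm:ks} $k-1$ times gives a polynomial $Q$ with
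  \[ \sum_{g_0\cdots g_k=e}\prod_i|f_i(g_i)|
     \le Q(r)\,\|f_0\|_2\,\|f_k\|_2\prod_{0<i<k}\|f_i\|_{2d/(2d-1)}. \]
  The left-hand side is invariant under cyclic permutations. By multilinear Riesz--Thorin interpolation it is at most $Q(r)\prod_i\|f_i\|_{p_k}$, where
  \[ \frac1{p_k}=\frac1{k+1}\Bigl(1+(k-1)\frac{2d-1}{2d}\Bigr). \]
  We have $p\le p_d\le p_k$. Split the sum in \eqref{eq:character} according to $r=\max_i|g_i|$ and to an index attaining the maximum. On the sphere of radius $r$, the function $f_i$ has $\ell^p$-norm at most $(1+r)^{-m}\|f_i\|_{p,m}$. So the sum over $r$ converges for large $m$.
\end{proof}

\section{The doubling inequality}\label{sec:doubling}

\begin{thm}\label{thm:doubling}
  There is $K>0$ such that for all integers $N\ge2$, $r\ge1$ and all kernels $f$ with $\|f\|_2\le1$ and $\lambda_r(f)>0$ we have
  \[
    \log\lambda_r(f)\le(2N)^{N^2}\cdot\log\frac{\lambda_{2r}(f)}{\lambda_r(f)}
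    +K\cdot\Bigl(\frac rN+\log(Nr)\Bigr).
  \]
\end{thm}

We write $H$ for Shannon entropy and $I$ for mutual information. Let $(x_t)_{t\ge0}$ be a stationary reversible Markov chain with values in $B(r)$. Put $g_t:=x_{t-1}^{-1}x_t$ and
\[ A_s:=H(x_0\mid g_1,\dots,g_s),\qquad I_s:=I(x_0;x_s). \]
Thus $A_s$ measures how uncertain the position remains for an observer who sees only the increments. We will bound $A_s-I_s$ from below in terms of the kernel, and from above by means of centre points.

\subsection{The chain of a kernel}

\begin{lem}\label{lem:gain}
  Let $f$ and $r$ be as in Theorem~\ref{thm:doubling}. There is a stationary reversible Markov chain in $B(r)$ such that for all $s\ge1$
  \[ \log\lambda_r(f)\le(s-1)\log\frac{\lambda_{2r}(f)}{\lambda_r(f)}+\frac{A_s-I_s}2. \]
\end{lem}

\begin{proof}
  Put $\lambda:=\lambda_r(f)$ and let $\psi\ge0$ be a unit eigenvector for $\lambda$. On the support of $\psi$ we take the stationary law $\psi^2$ and the transition probabilities $f(x^{-1}y)\psi(y)/(\lambda\psi(x))$. A path $(x_0,\dots,x_s)$ then has probability $\psi(x_0)\psi(x_s)\lambda^{-s}F$, where $F:=\prod_{t=1}^sf(g_t)$.

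  Write $\bg=(g_1,\dots,g_s)$ and $h=H(x_0)$. The entropy of the path is $h+s\log\lambda-\IE\log F$, and it also equals $H(\bg)+A_s$. Hence
  \begin{equation}\label{eq:path}
    H(\bg)+\IE\log F=h+s\log\lambda-A_s.
  \end{equation}

  Let $T$ be the matrix $(f(x^{-1}y))_{x,y\in B(2r)}$ and put $u:=T^s\delta_e$. Since $\|T\delta_e\|_2\le\|f\|_2\le1$, we have
  \[ \|u\|_2\le\lambda_{2r}(f)^{s-1}. \]
  The translated path $(x_0^{-1}x_t)_t$ runs inside $B(2r)$ from $e$ to $g:=x_0^{-1}x_s$. So for a fixed value of $g$, the sum of $F$ over all possible values of $\bg$ is at most $u(g)$. Two applications of Jensen's inequality give
  \[ H(\bg\mid g)+\IE\log F\le\IE\log u(g),
     \qquad
     H(g)+2\,\IE\log u(g)\le2\log\|u\|_2. \]
  As $g$ is a function of $\bg$, it follows that
  \begin{equation}\label{eq:gibbs}
    H(\bg)+\IE\log F\le\tfrac12H(g)+(s-1)\log\lambda_{2r}(f).
  \end{equation}
  Finally,
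  \[ H(g)=H(x_0,x_s)-H(x_0\mid g)\le2h-I_s-A_s. \]
  Together with \eqref{eq:path} and \eqref{eq:gibbs} this yields
  \[ s\log\lambda\le(s-1)\log\lambda_{2r}(f)+\tfrac12(A_s-I_s).\qedhere \]
\end{proof}

\subsection{Locating a chain from its increments}

\begin{lem}\label{lem:locate}
  Consider a stationary reversible Markov chain in $B(r)$. Let $N\ge2$, $t\ge1$ and $s:=2Nt$. Then
  \[ A_s-I_s\le4N(I_t-I_s)+K_2\Bigl(\frac rN+\log(Nr)\Bigr). \]
\end{lem}

\begin{proof}
  Put $y_i:=x_{it}$, and let
  \[ E:=(y_0,y_2,\dots,y_{2N}),\qquad O:=(y_1,y_3,\dots,y_{2N-1}). \]
  We construct a point $w$ from $E$ and show that it is nearly determined by $O$, by $x_0$, and by $x_s$.

  Given $E$, the entries of $O$ are independent. Corollary~\ref{cor:independent} provides a function $w=w(E)$ with values in $\hull B(r)$ such that $w\in\hull O$ with probability at least $1-K_1/N$. Put
  \[ L:=\log\bigl(2N^{d+1}V(2r)\bigr)+\frac{K_1}N\log|\hull B(2r)|. \]
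  By \eqref{eq:hull}, and because balls grow at most exponentially, we have $3L\le K_2(r/N+\log(Nr))$ for a suitable $K_2$.

  Conditioning on whether $w\in\hull O$ holds, we obtain the first of the estimates
  \begin{equation}\label{eq:fano}
    H(w\mid O)\le L,\qquad H(x_0^{-1}w\mid g_1,\dots,g_s)\le L.
  \end{equation}
  The second follows in the same way. Indeed, the increments determine $x_0^{-1}O$, hulls are equivariant, and $x_0^{-1}w$ always lies in $\hull B(2r)$. Since $w$ and $x_0^{-1}w$ together determine $x_0$, we get
  \begin{equation}\label{eq:As}
    A_s\le H(w)+L.
  \end{equation}

  It remains to estimate $H(w)$. Put $h:=H(x_0)$. The sequence $(I_n)$ is non-increasing by the data processing inequality. For odd $i$ we therefore have
  \begin{align*}
    H(y_i\mid y_0)&=h-I_{it}\le h-I_s,\\
    H(y_i\mid y_{i-1},y_{i+1})&=h-2I_t+I_{2t}\ge h-2I_t+I_s.
  \end{align*}
  By the Markov property, $H(O\mid E)$ is the sum of the terms in the second line. Hence
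  \[ I(E;O\mid y_0)=H(O\mid y_0)-H(O\mid E)\le2N(I_t-I_s). \]
  As $w$ is a function of $E$, Estimate~\eqref{eq:fano} gives
  \[ H(w\mid x_0)\le I(E;O\mid y_0)+H(w\mid O)\le2N(I_t-I_s)+L. \]
  Reversing time gives the same bound for $H(w\mid x_s)$. Any three finitely valued random variables satisfy $H(w)\le I(a;b)+H(w\mid a)+H(w\mid b)$. Consequently
  \[ H(w)\le I_s+4N(I_t-I_s)+2L, \]
  and \eqref{eq:As} finishes the proof.
\end{proof}

\subsection{Completing the proof of the doubling inequality}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
  Take the chain of Lemma~\ref{lem:gain}. The numbers $I_n$ are non-increasing and lie between $0$ and $\log|B(r)|$. So there is $j\in\{0,\dots,N^2-1\}$ such that $t:=(2N)^j$ and $s:=2Nt$ satisfy
  \[ I_t-I_s\le\frac{\log|B(r)|}{N^2}. \]
  Lemma~\ref{lem:locate} then shows that $A_s-I_s\le K_3(r/N+\log(Nr))$. We insert this into Lemma~\ref{lem:gain} and use that $s\le(2N)^{N^2}$ and $\lambda_{2r}(f)\ge\lambda_r(f)$.
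\end{proof}

\section{The strong Novikov conjecture}\label{sec:novikov}

\begin{thm}\label{thm:novikov}
  Let $G$ be a polynomially contractible group of finite rational cohomological dimension that has the halving property. Then the assembly map $RK_*(BG)\to K_*(C^*_rG)$ is rationally injective.
\end{thm}

The link between Theorem~\ref{thm:doubling} and $K$-theory is the following condition on a finitely generated group.
\begin{itemize}
\item[(D)] For every $\varepsilon>0$ there are arbitrarily large $R$ such that $\lambda_R(f)\le\exp(\varepsilon R)\|f\|_2$ for all kernels $f$ supported in $B(R)$.
\end{itemize}

\subsection{Decay at infinitely many scales}

\begin{prop}\label{prop:D}
  A group as in Theorem~\ref{thm:novikov} satisfies \textup{(D)}.
\end{prop}

\begin{proof}
  Let $C$ be the constant of the halving property. Fix $N\ge2$, put $\varepsilon':=(2N)^{-N^2}/N$, and let $R$ be a scale at which there is a colouring for $\varepsilon'$. Put $r:=CR$. Let $f$ be a kernel supported in $B(R)$ with $\|f\|_2=1$, and let $T$ be the operator on $\ell^2(G)$ with matrix $(f(x^{-1}y))$.

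  The $R$-neighbourhood of a monochromatic $2R$-component lies in a ball of radius $r$. As $T$ commutes with left translations, its norm on the functions supported in the component is at most $\lambda_r(f)$. Different components of one colour have disjoint $R$-neighbourhoods, so the same bound holds on a whole colour class. Summing over the colours gives
  \[ \lambda_{2r}(f)\le\exp(\varepsilon'R)\,\lambda_r(f). \]
  Theorem~\ref{thm:doubling} now yields
  \[ \log\lambda_R(f)\le\log\lambda_r(f)\le\frac{(1+KC)R}N+K\log(NCR). \]
  Given $\varepsilon$, we first choose $N$ and then $R$ large.
\end{proof}

\subsection{The index pairing}

The next statement is the theorem of Connes and Moscovici with rapid decay replaced by (D). Since (D) gives information at some scales only, we do not construct a smooth subalgebra. We move an index class of finite propagation to a good scale instead.

\begin{prop}\label{prop:cm}
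  Let $G$ be a finitely generated group that satisfies \textup{(D)}. Suppose that every class in $H^*(G;\IC)$ is represented by a cocycle of polynomial growth. Then $G$ satisfies the strong Novikov conjecture.
\end{prop}

We use the following form of the higher index theorem~\cite[Section~5]{cm}. Let $\mathcal R$ be the algebra of infinite matrices with rapidly decreasing entries, and let $\mathcal A:=\mathcal R\otimes\IC G$ be the algebraic tensor product. Each $x\in RK_0(BG)$ has an index in $K_0(\mathcal A)$, and this index maps to the image of $x$ in $K_0(C^*_rG)$. An invariant alternating cocycle $c$ of even degree $k>0$ defines a cyclic cocycle
\[ \tau_c(a_0,\dots,a_k)=\sum_{g_0\cdots g_k=e}\Tr\bigl(a_0(g_0)\cdots a_k(g_k)\bigr)\,
   c(e,g_1,g_1g_2,\dots,g_1\cdots g_k) \]
on $\mathcal A$. Its pairing with the index of $x$ is a non-zero universal multiple of $\langle c,\ch_k(x)\rangle$.

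\begin{proof}[Proof of Proposition~\ref{prop:cm}]
  Let $x\in RK_0(BG)$ lie in the kernel of the assembly map. We show that $\ch(x)=0$. The component of degree $0$ vanishes by Atiyah's $L^2$-index theorem. So let $c$ be an alternating cocycle of polynomial growth and of even degree $k>0$.

  Write the index of $x$ as $[q]-[q_0]$, where $q$ is an idempotent matrix over the unitalisation of $\mathcal A$ and $q_0$ is its scalar part. After stabilising, there is an invertible matrix $u$ over the unitalised $C^*$-completion with $uq=q_0u$. We may assume that the scalar part of $u$ is $1$. Choose $a,b\in1+M_n(\mathcal A)$ close to $u$ and $u^{-1}$, and put
  \[ z:=q_0aq+(1-q_0)a(1-q),\qquad y:=qbq_0+(1-q)b(1-q_0). \]
  Then $zq=q_0z$ and $qy=yq_0$. For good enough approximations, the elements $s:=1-yz$ and $t:=1-zy$ of $M_n(\mathcal A)$ have norm at most $1/2$.

  For $m\ge1$ put $y_m:=(1+s+\dots+s^{2m-1})y$. We have $zs=tz$ and $sy=yt$, as well as $y_mz=1-s^{2m}$ and $zy_m=1-t^{2m}$. Hence
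  \[ L_m:=\begin{pmatrix}z&-t^m\\ s^m&y_m\end{pmatrix}
     \quad\text{has the inverse}\quad
     \begin{pmatrix}y_m&s^m\\ -t^m&z\end{pmatrix}. \]
  Multiplying out gives
  \[ L_m(q\oplus0)L_m^{-1}=(q_0\oplus0)+\rho_m,
     \qquad
     \rho_m:=\begin{pmatrix}-q_0t^{2m}&zqs^m\\ s^mqy_m&qs^{2m}\end{pmatrix}. \]
  Similar idempotents define the same class. So, up to a normalising constant, $\tau_c(\rho_m,\dots,\rho_m)$ is the pairing of $\tau_c$ with the index of $x$, for every $m$. We show that it becomes arbitrarily small.

  For a matrix $v$ over $\mathcal A$ put $\|v\|_2^2:=\sum_g\|v(g)\|_{\mathrm{HS}}^2$. This is the $L^2$-norm of the canonical trace. Multiplication from either side therefore increases it by at most the operator norm of the factor. Since $\|y_m\|\le2\|y\|$, there is an integer $D$, independent of $m$, such that $\rho_m$ is supported in $B(Dm)$ and $\|\rho_m\|_2\le D2^{-m}$.

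  Consider the kernel $f_m(g):=\|\rho_m(g)\|_{\mathrm{HS}}+\|\rho_m(g^{-1})\|_{\mathrm{HS}}$. For some polynomial $Q$ and every $R\ge(k+1)Dm$ we have
  \[ |\tau_c(\rho_m,\dots,\rho_m)|
     \le Q(m)\sum_{g_0\cdots g_k=e}\prod_{i=0}^kf_m(g_i)
     \le Q(m)\,\lambda_R(f_m)^{k+1}. \]
  The second inequality holds because the sum counts closed paths at $e$ that stay in $B(R)$.

  Choose $\varepsilon$ with $\varepsilon(k+1)D<\log2$. Let $R$ tend to infinity through the scales given by (D), and put $m:=\lfloor R/((k+1)D)\rfloor$. The right-hand side is then at most
  \[ Q(m)\bigl(2D\exp(\varepsilon R)2^{-m}\bigr)^{k+1}, \]
  which tends to $0$. Thus $\langle c,\ch_k(x)\rangle=0$. It follows that $\ch(x)=0$, so $x$ is a torsion class.

  If $x\in RK_1(BG)$ lies in the kernel, then so does $x\times[S^1]\in RK_0(B(G\times\IZ))$. It remains to check the hypotheses for $G\times\IZ$. The one on cohomology follows from the K\"unneth formula. For a kernel $f$ on $G\times\IZ$ supported in the ball of radius $R$, put $F(g):=\|f(g,-)\|_2$. Young's inequality on $\IZ$ gives $\lambda_R(f)\le(2R+1)^{1/2}\lambda_R(F)$, and $\|F\|_2=\|f\|_2$. So (D) passes to $G\times\IZ$.
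\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:novikov}]
  Composing invariant cellular cocycles with the chain map of Proposition~\ref{prop:chainmap} represents every cohomology class of $G$ by a cocycle of polynomial growth. Condition (D) holds by Proposition~\ref{prop:D}. Hence Proposition~\ref{prop:cm} applies.
\end{proof}

\end{document}
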